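\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rhomin}{\rho_{\min}}

\title{Optimal Loss and Discrepancy in Budgeted Sequential Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budget-constrained bidders compete in $T$ sequential auctions. Each wants to win as often as possible and knows only her own budget. Fikioris, Kleinberg, Kolumbus, Mansour and Tardos gave an algorithm with which a bidder holding a $\rho$ fraction of the total budget wins $\rho T-3\sqrt T$ rounds against any opponents. In self-play, after an initial period, it has discrepancy $O(1/\rhomin)$ on intervals of length $O(\sqrt T)$, where $\rhomin$ is the smallest budget share.

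We improve both guarantees. First, we show that the optimal additive loss of a deterministic algorithm is $(\frac12+o(1))\ln T$. Second, we give an algorithm with loss $O(\log T)$ under which, in self-play with any $n$ budgets, agent $i$ has discrepancy $O(1+n\rho_i)$ on every interval, with no initial period. This order is also optimal for deterministic algorithms. Finally, under the hypothesis of the earlier work and after an initial period of $O(\sqrt T\log T)$ rounds, we obtain discrepancy less than $2$ on intervals of every length, again with loss $O(\log T)$.
\end{abstract}

\section{Introduction}

An advertiser who hands her budget to a bidding algorithm wants a fair share of the impressions, however her competitors behave. She also wants these impressions to be spread evenly over her campaign. The algorithm has to deliver both without knowing how much money the competitors have.

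Fikioris, Kleinberg, Kolumbus, Mansour and Tardos \cite{FKKMT} study these goals when all $T$ items are equally valuable. Let $\rho_i$ be agent $i$'s share of the total budget. An algorithm has \emph{loss} at most $R$ if it guarantees $\rho_iT-R$ wins against arbitrary opponents. The \emph{discrepancy} of agent $i$ on an interval $I$ is the distance between $\rho_i|I|$ and her number of wins in $I$. Their Primal Budget Pacing Algorithm, with learning rate $1/\sqrt T$, has loss at most $3\sqrt T$. Their main theorem concerns self-play, where all agents use this algorithm. It says that after $O(\sqrt T\log T/\rhomin)$ rounds, agent $i$ wins at least
\begin{equation}\label{eq:old}
\rho_i|I|-\frac{6\rho_i|I|}{\rhomin\sqrt T}-\frac{18}{\rhomin}
\end{equation}
rounds of every interval $I$. The proof assumes $1/\sqrt T\le\rhomin^5/667$, so in particular $\rhomin\ge T^{-1/10}$.

We ask how small the loss can be, and which features of \eqref{eq:old} are necessary: the term that grows with $|I|$, the dependence on $\rhomin$, and the initial period.

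\subsection{Our Results}

As in \cite{FKKMT}, our algorithms are deterministic and use only the agent's own budget, the horizon and her own outcomes. All constants hidden in $O(\cdot)$ are absolute.

\paragraph{Algorithm against an Optimizer}
A simple rule has loss at most $\frac12\ln T+\frac52$ in first- and second-price auctions (Theorem~\ref{thm:upper}). In first-price auctions, every deterministic algorithm has loss at least $\frac12\ln T-O(\log\log T)$ (Theorem~\ref{thm:lower}).

\paragraph{Discrepancy of wins}
Our main result is an algorithm with loss $O(\log T)$ that gives agent $i$ discrepancy $O(1+n\rho_i)$ on \emph{every} interval in self-play (Theorem~\ref{thm:main}). There is no initial period and no assumption on $n$, $T$ or the budgets. For fixed $n$ and large $T$ the bound is $4+4n\rho_i$, which is at most $6/\rhomin$ and averages $8$ over the agents. The term $n\rho_i$ is necessary for deterministic algorithms, even if the loss is ignored (Theorem~\ref{thm:disclower}).

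\paragraph{Discrepancy of wins after an initial period}
If all shares are at least $1/N$ for a given $N$, then loss $O(\log T)$ is compatible with discrepancy less than $2$ on every interval that starts after round $O(N^5\log T)$ (Theorem~\ref{thm:two}). The choice $N=\lceil T^{1/10}\rceil$ covers all instances for which \eqref{eq:old} was proved. It replaces \eqref{eq:old} by $\rho_i|I|-2$ after $O(\sqrt T\log T)$ rounds.

\smallskip
These results use new algorithms, and those for self-play are less simple than Primal Budget Pacing. In particular, the last one uses bids to exchange messages. We leave open whether the constant $\frac12$ can be attained together with low discrepancy, and what randomized algorithms can achieve.

\subsection{Our Techniques}

Suppose an agent with budget $B$ has $w$ wins, remaining budget $r$ and $\tau$ rounds to go, and let $C$ be the sum of all her bids so far. We call this state $L$-safe if $\sqrt{(w+L)C}+\sqrt{\tau r}\ge\sqrt{TB}$. Our first algorithm makes the smallest bid that keeps her safe if she loses. This bid also keeps her safe if she wins, provided $L$ grows by the terms of two harmonic series. The lower bound recovers the same two series from a random opponent whose behavior is driven by a martingale.

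An agent can check safety on her own. She can therefore follow any protocol while it is safe, and switch to the first algorithm otherwise. In our main protocol, the bids of the first $T/4$ rounds implement Jefferson's apportionment method. The agents then replay this allocation three times, once forward and twice backward. The four prices of each position add up to a constant, so an agent who wins at all spends exactly her budget. The main technical work is to show that the replay is safe.

\subsection{Related Work}

\paragraph{Robustness and Manipulability}
The closest work is \cite{FKKMT}. We take from it the model, the two objectives, and the view of the opponent as choosing which rounds to buy at the learner's bid. Fikioris, Sivan and Tardos later bounded an optimizer's gain over a budgeted Stackelberg value by $O(T^{2/3})$ in Bayesian auctions \cite{FSTa} and by $O(\sqrt T)$ in general budgeted games \cite{FSTb}. Those settings are broader than ours, but the bounds do not improve on $\sqrt T$ and do not concern discrepancy. Abandoning a protocol when a test fails is the familiar idea of a trigger strategy.

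\paragraph{Bidding Games}
Sequential auctions of identical items with known budgets are analyzed by Huang, Devanur and Malec \cite{HDM}, and infinite-duration versions by Avni, Henzinger and Ibsen-Jensen \cite{AHI}. Avni, Jecker and \v{Z}ikeli\'c \cite{AJZ} draw the opponent's budget from a known distribution. They study long-run averages over an infinite horizon, whereas our algorithms rely on a known finite horizon.

\paragraph{Apportionment and Pacing}
The allocation in our first block, and its elementary properties in Lemma~\ref{lem:jeff}, are those of Jefferson's method \cite{BY}. The bids that produce it are essentially the PACE dynamics of Gao, Kroer and Peysakhovich \cite{GKP} with unit values. Section~\ref{sec:two} uses Tijdeman's solution of the chairman assignment problem \cite{Tij}. Our contribution is to obtain such schedules under hard budgets, with no coordinator, and with logarithmic loss against agents who deviate.

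\section{Definitions and Learning Algorithm}

There are $n\ge2$ agents and $T$ auctions, which are first-price unless stated otherwise. Agent $i$ has budget $B_i>0$ and share $\rho_i=B_i/\sum_jB_j$. She knows $B_i$ and $T$, and she observes whether she wins and what she pays. Ties are broken arbitrarily. A bid of zero is an abstention and never wins. We write $\ell=\ln T$ and $x_+=\max\{x,0\}$.

An algorithm has \emph{loss at most $R$} if a Learner who runs it with budget $B$ never overspends and wins at least $\frac{B}{B+B'}T-R$ rounds, for every $B'$ and every Optimizer whose payments total at most $B'$. The Optimizer stands for all other agents together. The difficulty is that $B'$ is unknown: otherwise, bidding $(B+B')/T$ whenever possible has loss at most $1$. The algorithm of \cite{FKKMT} does not use $B'$ either.

\subsection{Learning Algorithm}

The Learner's \emph{state} is $(w,C,r,\tau)$. Here $w$ is her number of wins, $C$ is the sum of all her bids, $r$ is $B$ minus the sum of her winning bids, and $\tau$ is the number of rounds left. The state is \emph{$L$-safe} if $r\ge0$ and
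\begin{equation}\label{eq:safe}
\sqrt{(w+L)C}+\sqrt{\tau r}\ \ge\ \sqrt{TB}.
\end{equation}
The initial state $(0,0,B,T)$ is $L$-safe for every $L\ge0$.

\begin{lemma}\label{lem:final}
In first- or second-price auctions, if the final state is $L$-safe, then $w\ge\frac{B}{B+B'}T-L$.
\end{lemma}
\begin{proof}
The Learner's winning bids total at most $B$. Whenever she loses, the Optimizer pays at least her bid. Hence $C\le B+B'$, while \eqref{eq:safe} with $\tau=0$ gives $(w+L)C\ge TB$.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Minimum Safe Bid Algorithm}\label{alg:safe}
\KwIn{Budget $B$, horizon $T$, slack $L\ge1$, an $L$-safe state}
\For{each remaining round except the last}{
Let $\tau\ge1$ be the number of rounds after this one, and set $L\gets L+\frac1{4\tau}$\;
Bid $b=\Big(\frac{(\sqrt{TB}-\sqrt{\tau r})^2}{w+L}-C\Big)_+$ and set $C\gets C+b$\;
If the bid wins, set $L\gets L+\frac1{4(w+L)}$, and then $w\gets w+1$ and $r\gets r-b$\;
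}
In the last round, bid $r$\;
\end{algorithm}

Once $(w+L)C\ge TB$, Algorithm~\ref{alg:safe} abstains in all rounds but the last. We will also use two elementary facts. For $p,q\ge0$, not both zero,
\begin{equation}\label{eq:amgm}
2\sqrt{pq}=p+q-\frac{(p-q)^2}{(\sqrt p+\sqrt q)^2}.
\end{equation}
For $h\ge0$ and $q>0$,
\begin{equation}\label{eq:absorb}
\sqrt{(p+L)q}\ge\sqrt{pq}+h\qquad\text{whenever}\qquad L\ge2h\sqrt{p/q}+h^2/q .
\end{equation}
Thus a slack of $O(h)$ makes up for a deficit of $h$ when $p+h=O(q)$.

\section{Minimum Safe Bid Algorithm against a budgeted opponent}\label{sec:adv}

In this section we determine the optimal loss up to lower-order terms.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:safe}, run from the initial state with $L=1$, has loss at most $\frac12\ln T+\frac52$ in first- and second-price auctions.
\end{theorem}

\begin{theorem}\label{thm:lower}
In first-price auctions, every deterministic algorithm has loss at least $\frac12\ln T-\frac52\ln\ln T-O(1)$.
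\end{theorem}

The proof of Theorem~\ref{thm:lower} is in Appendix~\ref{app:lower}. Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:final} and the next lemma.

\begin{lemma}\label{lem:step}
Started from any $L$-safe state with $L\ge1$, Algorithm~\ref{alg:safe} never bids more than $r$ and ends in an $(L+\frac12\ln T+\frac32)$-safe state.
\end{lemma}
\begin{proof}
We show that, until the last round, the state stays safe for the current value of $L$. Consider a round followed by $\tau\ge1$ others, and let $W=w+L$ before the round. Put
\[
U=W+\frac1{4\tau},\qquad a=\sqrt{TB}-\sqrt{\tau r}\ge0,\qquad y=\frac aU .
\]
The bid is $b=(y^2U-C)_+$. So $\sqrt{U(C+b)}\ge a$, which says that the state after losing is safe.

A win requires $b>0$. Safety before the round and $\sqrt{\tau+1}-\sqrt\tau\le\frac1{2\sqrt\tau}$ give $\sqrt{WC}\ge a-\frac12\sqrt{r/\tau}$. Therefore
\[
C\ge2y\sqrt{WC}-y^2W\ge2y^2U-y\sqrt{r/\tau}-y^2W,
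\]
and so
\[
b\le y\sqrt{r/\tau}-\frac{y^2}{4\tau}=r-\Big(\sqrt r-\frac y{2\sqrt\tau}\Big)^2 .
\]
Hence $b\le r$ and $\sqrt{\tau(r-b)}\ge\sqrt{\tau r}-y/2$. After the win, $w+L$ equals $U+1+\frac1{4U}=(U+\frac12)^2/U$. The first term of \eqref{eq:safe} is then $y(U+\frac12)=a+y/2$, so the new state is safe.

Before the last round we have $\sqrt{(w+L)C}+\sqrt r\ge\sqrt{TB}$. By Cauchy--Schwarz, $(w+L+1)(C+r)\ge TB$, so the last round costs one more unit of slack. The earlier increments of $L$ total at most $2\sum_{k\le T}\frac1{4k}\le\frac12\ln T+\frac12$.
\end{proof}

Since the lemma applies from any safe state, it can protect other bidding rules. A \emph{proposal rule} either proposes a nonnegative bid in a round or gives up. To \emph{guard} it with slack $L\ge1$, the agent submits the proposal if winning and losing at that bid both lead to $L$-safe states. If this test fails, or if the rule gives up, she switches permanently to Algorithm~\ref{alg:safe}. Her state at that moment is $L$-safe, so we obtain the following.

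\begin{corollary}\label{cor:guard}
A proposal rule guarded with slack $L$ from an $L$-safe state ends in an $(L+\frac12\ln T+\frac32)$-safe state. In particular, its loss is at most $L+\frac12\ln T+\frac32$.
\end{corollary}

\section{Interval Discrepancy with Multiple Learners}\label{sec:self}

We now design a proposal rule whose self-play spreads the wins evenly.

\begin{theorem}\label{thm:main}
The Replay Algorithm (Algorithm~\ref{alg:replay}) has loss $O(\log T)$. If all $n$ agents run it, then for all budgets, every agent $i$ has discrepancy $O(1+n\rho_i)$ on every interval $I\subseteq[T]$.

Moreover, the discrepancy is at most $4+4n\rho_i$ if $I$ avoids the last $O(n)$ rounds. This bound holds for all $I$ if $n\le\ln T$ and $T$ exceeds an absolute constant.
\end{theorem}

We may assume $T=4m$ with $m\ge1$. Otherwise the agents use the horizon $4\lfloor T/4\rfloor$ and abstain afterwards, which adds at most $3\rho_i$ to the loss and to the discrepancy.

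Fix a sufficiently small absolute constant $0<\kappa\le\frac1{10}$, and then a sufficiently large absolute constant $c$. Let $\bar\mu$ be the point of $[1-\kappa,1+\kappa]$ nearest to $\mu$, and let $g(\mu)=\bar\mu+1/\bar\mu-2$. Then $0\le g(\mu)\le2\kappa\min\{\kappa,|\mu-1|\}$. Define
\[
f_1(\mu)=\mu,\quad f_2(\mu)=1+\tfrac23(\mu-1),\quad f_3(\mu)=1-\tfrac23(\mu-1)-g(\mu),\quad f_4(\mu)=2-\mu+g(\mu).
\]
These functions sum to $4$, which balances the budgets. The correction $g$ makes $f_4(\mu)=1/\mu$ near $1$, which keeps the last block safe.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Replay Algorithm (all proposals are guarded with slack $L=c\ln T$)}\label{alg:replay}
\KwIn{Budget $B$, horizon $T=4m$}
\textbf{Block 1.} For $s=1,\dots,m$, propose $\frac BT\cdot\frac s{w_{s-1}+1}$, where $w_s$ counts the wins in rounds $1,\dots,s$\;
Call position $s$ \emph{owned} if round $s$ was won, and let $K=w_m$. If $K=0$, propose $0$ from now on\;
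Otherwise let $\beta=\frac B{4K}$ and $\mu_s=\frac Km\cdot\frac s{w_{s-1}+1}$, so that the bid in round $s$ was $\beta\mu_s$\;
\textbf{Blocks $j=2,3,4$.} Visit the positions in the order $1,\dots,m$ if $j=2$, and $m,\dots,1$ if $j=3,4$\;
At position $s$, propose $\beta f_j(\mu_s)$ if $s$ is owned, and $\beta\big(f_j(\mu_s)-\frac8{w_s+1}\big)_+$ if it is not\;
Give up after winning a position that is not owned, or if a proposal would be negative\;
\end{algorithm}

The loss bound follows from Corollary~\ref{cor:guard}. For self-play, we study the \emph{planned run}, in which every agent always submits her proposal, and we show that the tests pass along it. Unless stated otherwise, money is scaled so that $B_i=\rho_iT$. We add the index $i$ to an agent's variables when needed.

\subsection{The first block}

Let $V_s=\min_j(w_{j,s-1}+1)/\rho_j$. A minimizer wins round $s$, at price $\pi_s=s/V_s$.

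\begin{lemma}\label{lem:jeff}
In the planned run, for every agent $i$ and $1\le s\le m$,
\begin{equation}\label{eq:jeff}
w_{i,s}\le\rho_iV_s\le w_{i,s-1}+1\qquad\text{and}\qquad s\le V_s\le s+n .
\end{equation}
Her discrepancy on any interval inside block 1 is at most $1+(n-2)\rho_i$.
\end{lemma}
\begin{proof}
The sequence $V_s$ is nondecreasing and equals $k/\rho_i$ at agent $i$'s $k$-th win. This gives the first inequality, and the second holds by definition. Summing over the agents gives the bounds on $V_s$. With $e_j=\rho_jV_s-w_{j,s}\in[0,1]$, we have
\[
w_{i,s}-\rho_is=\rho_i\sum\nolimits_je_j-e_i\in[-(1-\rho_i),\,(n-1)\rho_i].
\]
This range contains $0$ and has length $1+(n-2)\rho_i$.
\end{proof}

\begin{lemma}\label{lem:first}
In self-play, all tests in block 1 pass. At its end, every agent has $C\ge\frac{TB}{32(K+1)}$.
\end{lemma}
\begin{proof}
Fix an agent $i$ and, for this proof, scale money so that $B=T$. Consider any sequence of outcomes of her first $t\le m$ proposals, with wins at $t_1<\dots<t_w$. Set $t_0=0$ and $t_{w+1}=t$. Her payments total $S=\sum_{k\le w}t_k/k$, and
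\[
C\ge\sum_{k=1}^{w+1}\frac{t_k^2-t_{k-1}^2}{2k}
=\frac{t^2}{2(w+1)}+\sum_{k=1}^w\frac{t_k^2}{2k(k+1)}
\ge\frac{t^2}{2(w+1)}+\frac{S^2}{2(w+1+\ell)} .
\]
The last step is Cauchy--Schwarz with $\sum_{k\le w}\frac{k+1}k\le w+1+\ell$. Taking $t=m$ gives the second claim. In general we get $(w+L)C\ge(t^2+S^2)/2$.

We claim that this implies safety when $S\le5T/8$. Put $h=(t+S)/2<T/2$ and $d=(t-S)/2$. Put also $u=\sqrt{h^2+d^2}=\sqrt{(t^2+S^2)/2}$ and $v=\sqrt{(T-h)^2-d^2}=\sqrt{(T-t)(T-S)}$. Since $t\le T/4$, we have $u<T/2<v$. Hence
\[
u+v-T=\frac{d^2}{u+h}-\frac{d^2}{v+T-h}\ge0,
\]
which gives \eqref{eq:safe}.

It remains to bound $S$ for both outcomes of round $t$, when the earlier rounds went as planned. If she has not won before, then $S\le t$. Otherwise let $t_1,\dots,t_w$ be her earlier wins. Let $J$ be the set of agents who have won by round $t_w$, and let $\rho_J$ be their total share. Summing \eqref{eq:jeff} over $J$ gives $t_k\le\rho_Jk/\rho_i$. Each $j\in J$ has $\rho_jV_{t_w}\le2w_{j,t_w}$, so $\rho_Jw/\rho_i\le2t_w$. Thus $\sum_{k\le w}t_k/k\le2t$. The current proposal is at most $t/2$, so $S\le5t/2\le5T/8$.
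\end{proof}

\subsection{The replayed blocks}

In this subsection we assume $n\le\kappa^2m$. Consider an agent with share $\rho$ and $K\ge1$. By \eqref{eq:jeff}, $\rho m-1\le K\le\rho(m+n)$ and $w_s-\rho n\le\rho s\le w_{s-1}+1$. In particular $\frac Km\ge\rho\frac K{K+1}$. Since $w_s\le K$, it follows that
\begin{equation}\label{eq:mu}
1-\frac{2+\rho n}{w_s+1}\ \le\ \frac Km\cdot\frac s{w_s+1}\ \le\ \mu_s\ \le\ 1+\frac nm\ \le\ 1+\kappa .
\end{equation}
On $[0,1+\kappa]$, the functions $f_2,f_3,f_4$ take values in $[\frac13,2.1]$, and $f_4\ge0.9$.

\begin{lemma}\label{lem:replay}
In the planned run, every position of blocks 2--4 is won by its owner. Every agent with $K\ge1$ spends exactly her budget, and no proposal exceeds the remaining budget.
\end{lemma}
\begin{proof}
Fix a block $j\ge2$ and let $\Phi(\pi,\beta)=\beta f_j(\pi/\beta)$. Away from two points, $|f_j'|\le2$ and $0\le f_j(\mu)-\mu f_j'(\mu)\le3$. So $\Phi$ is $2$-Lipschitz in $\pi$, and it is nondecreasing and $3$-Lipschitz in $\beta$. Every agent with $K\ge1$ has $\beta=\rho m/K$, so \eqref{eq:jeff} gives $0\le\beta-\pi_m\le\beta/(K+1)$.

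The owner of position $s$ proposes $\Phi(\pi_s,\beta)\ge\Phi(\pi_s,\pi_m)>0$. Consider another agent whose proposal is positive. She has $8/(w_s+1)<2.1$, so $w_s\ge3$. By \eqref{eq:jeff}, her own $\beta$ and $\mu_s$ satisfy
\[
0\le\pi_s-\beta\mu_s\le\frac{\beta\mu_s}{w_s}\le\frac{2.2\beta}{w_s+1}.
\]
Her proposal is therefore at most $\Phi(\pi_s,\pi_m)+(4.4+3-8)\beta/(w_s+1)$, and she loses.

Each owned position costs $4\beta$ over the four blocks, for a total of $4K\beta=B$. An agent with a positive proposal at a position she does not own still has at least three wins ahead of her in block 4. Her remaining budget is thus at least $2.7\beta$, and her proposal is at most $2.1\beta$.
\end{proof}

The next lemma is the main technical step. It is proved in Appendix~\ref{app:safe}. Let $D=\lceil3n/\kappa\rceil$, and note that $D\le m$.

\begin{lemma}\label{lem:safe}
In the planned run, all tests in the first $T-D$ rounds pass. If $n\le\ell$, all tests pass. After round $T-D$, every agent satisfies $TB/C-L\le4K+O(w_D)$.
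\end{lemma}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an agent with share $\rho$. By Lemma~\ref{lem:first}, block 1 goes as planned. Before switching to Algorithm~\ref{alg:safe}, she wins at most $4K+1$ rounds. After switching, she abstains once $(w+L)C\ge TB$, except in the last round. Since $C$ never decreases, her total number of wins is at most
\begin{equation}\label{eq:total}
\max\{4K,\ TB/C-L\}+2,
\end{equation}
where $C$ may be evaluated at any time up to the switch.

Suppose first that $n>\kappa^2m$. By Lemma~\ref{lem:first} and $K\le\rho(m+n)$, the quantity \eqref{eq:total} is $O(1+\rho n)$. Also $\rho T=O(\rho n)$. So every interval has discrepancy $O(1+\rho n)$. In this case the last $O(n)$ rounds are the whole horizon.

Now let $n\le\kappa^2m$. By Lemmas~\ref{lem:replay} and~\ref{lem:safe}, the first $T-D$ rounds go as planned, and all rounds do if $n\le\ell$. An interval of such rounds meets each block in an interval of positions. By Lemma~\ref{lem:jeff}, its discrepancy is at most $4+4(n-2)\rho$. This leaves room for the $3\rho$ caused by rounding $T$.

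Finally, the agent enters the last $D$ rounds with $4K-w_D$ wins, where $w_D\le\rho(D+n)=O(\rho n)$. By \eqref{eq:total} and Lemma~\ref{lem:safe}, she wins $O(1+\rho n)$ of these rounds. As $\rho D=O(\rho n)$, they add $O(1+\rho n)$ to the discrepancy of any interval.
\end{proof}

\subsection{The dependence on the number of agents is necessary}

\begin{theorem}\label{thm:disclower}
Let $n\ge4$, $k=\lfloor\frac{n-1}3\rfloor\le T$, $0\le t_0<k$ and $0<\rho\le\frac12$. Suppose that all agents run the same deterministic algorithm and that ties favor the lower index. Then there are budgets for which an agent with share in $[\rho/2,\rho]$ has discrepancy at least $\rho(k-t_0)/18$ on rounds $t_0+1,\dots,k$. This holds even if the agents know $n$ and observe all prices.
\end{theorem}
\begin{proof}
In order of index, take one special agent, $k$ agents with budget $1$, $k$ agents with budget $2$, and a last group of $n-1-2k\ge k$ agents. The budgets in the last group are all $1$ in one instance and all $2$ in the other. The special agent has the same budget in both, chosen so that her share in the first is $\rho$. Her opponents' total budget is larger in the second instance by a factor in $[\frac54,2]$. So her share there lies in $[\frac12\rho,\frac89\rho]$.

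By induction, the first $k$ rounds have the same outcomes in both instances, and the last group wins none of them. Indeed, before each of these rounds, each of the two middle groups has a member who has never won. Every member of the last group has the same budget and history as one of these two agents. She therefore makes the same bid, and she has a higher index.

The special agent thus wins equally often in the two instances, while her two targets differ by at least $\rho(k-t_0)/9$.
\end{proof}

\section{Interval Discrepancy after an Initial Period}\label{sec:two}

By Theorem~\ref{thm:disclower}, a discrepancy bound independent of $n$ requires an initial period of $\Omega(n)$ rounds. We now show that an initial period does make such a bound possible.

\begin{theorem}\label{thm:two}
For every integer $N\ge2$ there is a deterministic algorithm with loss $O(\log T)$, uniformly in $N$, with the following property. If all agents run it and $\rhomin\ge1/N$, then every agent has discrepancy less than $2$ on every interval that starts after round $O(N^5\log T)$.
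\end{theorem}

We use Tijdeman's theorem \cite{Tij}: for $n\ge2$ positive weights $\lambda_j$ with sum $1$, there is a sequence over $[n]$ whose first $u$ terms contain $j$ exactly $A_j(u)$ times, where $|A_j(u)-\lambda_ju|\le1-\frac1{2n-2}$ for all $j$ and $u$. Fix one such sequence for each weight vector.

Let $T_0=4\lceil c'N^5\ell\rceil$ for a large absolute constant $c'$, and let $T'=T-T_0$. If $T\le2T_0$, run Algorithm~\ref{alg:safe}. Otherwise there are three stages. Stages 2 and 3 are guarded with a slack $L$ that is a large constant multiple of $\ell$. The rule gives up if its proposal is undefined or negative.

\paragraph{Stage 1: estimating the price}
Run Algorithm~\ref{alg:replay} with horizon $T_0$ and budget $B_0=BT_0/T$. Let $K_0$ be the number of wins and let $\beta=B_0/K_0$.

\paragraph{Stage 2: announcing the budgets}
This stage has a fixed length $T_1=O(N^2\ell)$. Let $\varepsilon=1/(10NT_1)$, and call $\beta(1+h\varepsilon)$ the bid of \emph{level} $h$. In each of the first $N$ rounds, the agents without a name propose level $3$. If one of them wins, the number of that round within the stage becomes her name. By default, the agent named $1$ proposes level $1$ and the other named agents propose level $0$.

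An agent's message consists of a leading one, the binary exponent of her budget modulo $T$, and the first $\lceil4\log_2T\rceil+1$ significant bits of her budget. For each ordered pair of distinct $j,k\in[N]$, one round is reserved for each bit of $j$'s message. In it, agent $k$ proposes level $2$, and agent $j$ proposes level $3$ if the bit is one. Agent $k$ reads a one exactly when she loses.

\paragraph{Stage 3: following a schedule}
Let $\tilde B_j$ be the announced budgets, $\tilde\rho_j$ their shares and $\tilde p=\sum_j\tilde B_j/T$. Let $a_j$ be the number of wins of $j$ in stage 2. Take the first $T'$ terms of Tijdeman's sequence for $\tilde\rho$, and delete the first $a_j$ occurrences of each $j$. The result assigns the remaining rounds, with $q_j=A_j(T')-a_j$ of them going to $j$. In a round of $j$, agent $j$ proposes
\[
p_j=\tilde p\,\big(\tilde\rho_jT'-a_j-1/N\big)/q_j ,
\]
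and every other agent proposes $\min\{r,(1-1/T)p_j\}$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Loss.} By Corollary~\ref{cor:guard}, stage 1 ends with $(K_0+L_0)C\ge T_0B_0$ and $r\ge B-B_0$, where $L_0=O(\ell)$. Since $\sqrt{T_0B_0}+\sqrt{T'(B-B_0)}=\sqrt{TB}$, this state is $L_0$-safe for the full horizon. A second application of the corollary bounds the loss.

\emph{The planned run.} Scale money so that $B_j=\rho_jT$, and note that $n\le N$. Suppose that all proposals in stages 2 and 3 are submitted. By Theorem~\ref{thm:main}, $K_0=\rho T_0\pm O(1+\rho n)$. So $|\beta-1|=O(N/T_0)\le\varepsilon/10$ for large $c'$. Hence a higher level always beats a lower one, and all bids in stage 2 are within $4\varepsilon$ of $1$.

The agents therefore get the names $1,\dots,n$ and read all messages correctly, with unused names sending only zeros. The exponents can be decoded because the budgets are within a factor $N$ of each other. So everyone learns $n$ and the same values $\tilde B_j\in[(1-T^{-4})B_j,B_j]$. These determine all the $a_j$.

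As $|\tilde\rho_j-\rho_j|\le2T^{-4}$, we have $|A_j(u)-\rho_ju|<1$ for $u\le T'$. In particular $q_j\ge\rho_jT'/2$. The numbers $e_j=(p_j-1)q_j$ satisfy $|e_j|\le2$ and $|\sum_je_j|\le2$, so $p_j\in[0.9,1.1]$. Each round of stage 3 is won by its assigned agent. Agent $j$ spends at most $a_j+4\varepsilon T_1+p_jq_j\le\rho_jT'$ in stages 2 and 3, which she can afford.

Write $\rho_jt'+y_j$ for her number of wins in the first $t'$ rounds after stage 1. For $t'\ge T_1$ this number is $\max\{a_j,A_j(u)\}$, for a common $u\in[t'-T_1,t']$. Thus $|y_j|\le T_1+1$ at all times. For $t'\ge T_0/2$ we have $A_j(u)\ge a_j$ for all $j$, so $u=t'$ and $|y_j|<1$. This gives discrepancy less than $2$ after round $2T_0$.

\emph{The tests pass.} After $t'\ge T_1$ rounds, agent $j$ has used a fraction $t'/T'\pm O(NT_1/T')$ of her $q_j$ rounds. By the bounds on the $e_j$, the prices paid so far in stage 3 sum to their number up to $O(1+N^2T_1/T')=O(1)$. Fix an agent with share $\rho$ and write $y$ for her $y_j$. Her proposal is capped by $r$ only when she has at most one round left, hence only in the last $3/\rho$ rounds. So, for every $t'$, her bids since stage 1 total at least $t'-O(1/\rho)$, and her payments since stage 1 total at most $\rho t'+y+O(1)$.

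Write $K_0+L_0=\rho T_0+y_0$, where $|y_0|=O(N+\ell)$. At the end of stage 1, $\rho C\ge(\rho T_0)^2/(\rho T_0+y_0)\ge\rho T_0-y_0$. Hence, for either outcome of round $t=T_0+t'$,
\[
w+L_0\ge\rho t+y_0+y-1,\qquad \rho C\ge\rho t-y_0-O(1),\qquad r\ge(\rho\tau-y-O(1))_+ .
\]
Insert these bounds into $\sqrt{(w+L_0)\cdot\rho C}+\sqrt{\rho\tau\cdot r}$ and apply \eqref{eq:amgm} to both terms. The two arithmetic means sum to at least $\rho T-O(1)$. The error in the first term is $O(T_1^2/(\rho T_0))=O(\ell)$. The same bound holds for the second term while $t'\le T_0/2$, since then $\tau\ge T_0/2$. Afterwards its two factors differ by $O(1)$, so its error is $O(1)$.

The expression is thus at least $\rho T-O(\ell)$, and $\rho T=\sqrt\rho\sqrt{TB}$. Since $w+\ell=O(\rho C)$, \eqref{eq:absorb} shows that both states are $O(\ell)$-safe.
\end{proof}

\begin{thebibliography}{FKKMT26}
\bibitem[AHI18]{AHI} G. Avni, T. A. Henzinger and R. Ibsen-Jensen. Infinite-duration poorman-bidding games. arXiv:1804.04372, 2018.
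\bibitem[AJZ22]{AJZ} G. Avni, I. Jecker and D. \v{Z}ikeli\'c. Bidding graph games with partially-observable budgets. arXiv:2211.13626, 2022.
\bibitem[BY82]{BY} M. L. Balinski and H. P. Young. \emph{Fair Representation}. Yale University Press, 1982.
\bibitem[FKKMT26]{FKKMT} G. Fikioris, R. Kleinberg, Y. Kolumbus, Y. Mansour and \'E. Tardos. Robust temporal guarantees in budgeted sequential auctions. arXiv:2602.17916, 2026.
\bibitem[FST26a]{FSTa} G. Fikioris, B. Sivan and \'E. Tardos. Learning vs.\ optimizing bidders in budgeted auctions. arXiv:2604.08517, 2026.
\bibitem[FST26b]{FSTb} G. Fikioris, B. Sivan and \'E. Tardos. Learning vs.\ optimizing players in budgeted games. arXiv:2611.05580, 2026.
\bibitem[GKP21]{GKP} Y. Gao, C. Kroer and A. Peysakhovich. Online market equilibrium with application to fair division. arXiv:2103.12936, 2021.
\bibitem[HDM12]{HDM} Z. Huang, N. R. Devanur and D. Malec. Sequential auctions of identical items with budget-constrained bidders. arXiv:1209.1698, 2012.
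\bibitem[Tij80]{Tij} R. Tijdeman. The chairman assignment problem. \emph{Discrete Mathematics} 32 (1980), 323--330.
\end{thebibliography}

\appendix
\section{Missing proofs of Section~\ref{sec:adv}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be large and let the algorithm have loss at most $R$. We may assume $1\le R\le\ell$.

Given $x\in\{0,1\}^T$, let the Optimizer abstain when $x_t=1$, and outbid the Learner by an arbitrarily small amount when $x_t=0$. The Learner's bid $b_t$ is then a function of $x_1,\dots,x_{t-1}$. Put $w_t=\sum_{s\le t}x_s$, $S=\sum_tx_tb_t$ and $P=\sum_t(1-x_t)b_t$. She wins at most $w_T$ rounds, so for every $x$,
\begin{equation}\label{eq:guarantee}
S\le B\qquad\text{and}\qquad\frac1{w_T+R}\le\frac{B+P}{TB}.
\end{equation}

\emph{A random sequence.} Let $\theta_0=\delta=1/\ell$ and $t_0=\ell^5$. In round $t$, write $\tau=T-t$, $\theta=\theta_{t-1}$ and $W=w_{t-1}+R$. Call the round \emph{active} if
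\[
t,\tau\ge t_0,\qquad|\theta-\delta|\le\delta^2,\qquad|W/t-\delta|\le\delta^2 .
\]
Let $d=d_t=\frac1{2t}-\frac1{2\tau}$ in an active round, and $d=0$ otherwise. Choose $x_t=1$ with probability $p_t=\theta+d(1-\theta)$, and set $\theta_t=\theta+d(x_t-\theta)$. Since $|d|\le\delta^5$, both $p_t$ and $\theta_t$ stay in $(0,1)$.

If $x_t=1$, then $\theta_t=p_t$. Otherwise $\theta_t=(1-d)\theta$, and this happens with probability $(1-d)(1-\theta)$. So $1/\theta_t$ is a martingale, and
\[
\E[b_tx_t(1/\theta_T-1)]=\E[b_tx_t(1/\theta_t-1)]=\E[b_t(1-p_t)]=\E[b_t(1-x_t)].
\]
Summing over $t$ gives $\E[P]=\E[S(1/\theta_T-1)]\le B(1/\delta-1)$. Define $M_t=w_t+R+(T-t)\theta_t$. By \eqref{eq:guarantee},
\begin{equation}\label{eq:budget}
\E\Big[\frac1{M_T}\Big]-\frac1{M_0}\le\frac1{\delta T}-\frac1{\delta T+R}\le\frac R{(\delta T)^2}.
\end{equation}

\emph{One round.} Let $A=1+\tau d$. Given the past, $M_t$ equals $M^+=M_{t-1}+A(1-\theta)$ or $M^-=M_{t-1}-A\theta=W+\tau\theta(1-d)$. Hence
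\[
\E\Big[\frac1{M_t}\,\Big|\,x_1,\dots,x_{t-1}\Big]-\frac1{M_{t-1}}
=\frac{A(1-\theta)\big((1-d)\theta M^+-p_tM^-\big)}{M_{t-1}M^+M^-}
=\frac{A(1-\theta)\big((1-d)\theta-dW\big)}{M_{t-1}M^+M^-}.
\]
This is nonnegative when $d=0$. In an active round, $A=\frac T{2t}$ and $1-dt=\frac T{2\tau}$. Since $1+|d|t=O(T/\tau)$, we get $(1-d)\theta-dW=(1\pm O(\delta))\frac{\delta T}{2\tau}$. Each factor of the denominator is $(1\pm O(\delta))\delta T$. So in an active round the expected increment is at least
\[
\frac{1-O(\delta)}{(\delta T)^2}\cdot\frac14\Big(\frac1t+\frac1\tau\Big).
\]

\emph{Most rounds are active.} We have $\theta_t-\delta=\sum_{s\le t}d_s(x_s-p_s)+\sum_{s\le t}d_s^2(1-\theta_{s-1})$, and always $\sum_sd_s^2=O(1/t_0)$. The first sum is a martingale. So $\theta_t-\delta$ and $p_t-\delta$ have $L^2$ norm $O(t_0^{-1/2})$. For $t\ge t_0$, the same holds for $W/t-\delta$, because $\sum_{s<t}(x_s-p_s)$ has variance at most $t$. By Chebyshev's inequality, each round with $t,\tau\ge t_0$ is active with probability $1-O(1/(t_0\delta^4))=1-O(\delta)$.

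Summing the increments and comparing with \eqref{eq:budget} gives
\[
R\ge(1-O(\delta))\sum_{t_0\le t\le T-t_0}\frac14\Big(\frac1t+\frac1{T-t}\Big)=\frac12\ln T-\frac52\ln\ln T-O(1).\qedhere
\]
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:self}}\label{app:safe}

This appendix proves Lemma~\ref{lem:safe}. Here the constants in $O(\cdot)$ do not depend on $\kappa$ or $c$.

Fix an agent with share $\rho$. All her proposals are affordable, by Lemma~\ref{lem:replay}. If $K<\ell/\kappa^2$, then for large $c$ Lemma~\ref{lem:first} gives $LC\ge TB$ from the end of block 1 onward, and all claims follow. So assume $K\ge\ell/\kappa^2$.

Measure money in units of her $\beta$, and put $\theta=K/m$, so that $B=\theta T=4K$. Let $W$ be her total number of wins so far, and let $\hat C=\theta C$ and $\hat\tau=\theta\tau$. Condition \eqref{eq:safe} becomes $\sqrt{(W+L)\hat C}+\sqrt{\hat\tau r}\ge4K$. Define
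\[
\Psi=\sqrt{W\hat C}+\sqrt{\hat\tau r}.
\]
After block 1 of the planned run we have $K\le W\le4K$ and $K/4\le\hat C\le4K$, by Lemma~\ref{lem:first} and $\sum_jf_j=4$.

We index the states of the planned run by a block and a number $s\in\{0,\dots,m\}$. In block 2, positions $1,\dots,s$ have been played. In blocks 3 and 4, positions $1,\dots,s$ remain to be played. Let $t_1<\dots<t_K$ be her owned positions, and put
\[
w=w_s,\qquad\nu_k=\mu_{t_k}=\frac{\theta t_k}k,\qquad\nu=\frac{\theta s}{w+1}.
\]
By \eqref{eq:mu}, $\sum_{u\le m}\theta/(w_{u-1}+1)=\sum_{u\le m}\mu_u/u=O(\ell)$. So the terms $8/(w_u+1)$ in her proposals lower $\hat C$ by only $O(\ell)$ in total.

We first convert sums over positions into sums over wins.

\begin{lemma}\label{lem:sum}
Let $f$ be $3$-Lipschitz with $|f|\le3$ on $[0,1+\kappa]$, and let $F(\mu)=\int_1^\mu f$. Then
\[
\theta\sum_{u\le s}f(\mu_u)=\sum_{k\le w}\big(\nu_kf(\nu_k)-F(\nu_k)\big)+wF(\nu)\pm O(\ell).
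\]
\end{lemma}
\begin{proof}
If $w_{u-1}+1=k$, then $\mu_u=\theta u/k$ and
\[
\theta f(\mu_u)=k\big(F(\theta u/k)-F(\theta(u-1)/k)\big)\pm O(\theta/k).
\]
The errors total $O(\ell)$. The main terms telescope to
\[
(w+1)F(\nu)-F(0)+\sum_{k\le w}\Big(kF(\nu_k)-(k+1)F\big(\nu_k-\tfrac{\nu_k}{k+1}\big)\Big).
\]
The $k$-th summand is $\nu_kf(\nu_k)-F(\nu_k)\pm O(1/k)$.
\end{proof}

\begin{lemma}\label{lem:middle}
If $\kappa$ is small enough, then $\Psi\ge4K-O(\ell)$ throughout blocks 2 and 3.
\end{lemma}
\begin{proof}
Let $t$ be the number of rounds played, $S=4K-r$ her payments, and $W'=4K-W$. The numbers $W$ and $W'$ are $K+w$ and $3K-w$ in some order. Define
\[
X=S-W,\qquad Y=\theta t-W,\qquad E=(\hat C-\theta t)-(S-W).
\]
Then $\hat C=W+X+Y+E$, $\hat\tau=W'-Y$ and $r=W'-X$. By \eqref{eq:amgm},
\begin{equation}\label{eq:expand}
2\Psi-8K=E-\frac{(X+Y+E)^2}{\big(\sqrt W+\sqrt{\hat C}\big)^2}-\frac{(X-Y)^2}{\big(\sqrt{\hat\tau}+\sqrt r\big)^2}.
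\end{equation}

\emph{Computing the terms.} Put $z_k=\nu_k-1$ and $z=\nu-1$, and let
\[
Q=\sum_{k\le K}z_k^2+\frac23\sum_{k\le w}z_k^2+\frac23wz^2,\qquad
X_0=\sum_{k\le K}z_k+\frac23\sum_{k\le w}z_k .
\]
Let $Y_0=wz$ in block 2 and $Y_0=-wz$ in block 3. For a position already played in block 3, the linear parts of $f_2-1$ and $f_3-1$ cancel. Using $g(\mu)\le2\kappa|\mu-1|$, we get in both blocks
\begin{equation}\label{eq:XYE}
|X-X_0|\le2\kappa\sqrt{KQ},\qquad Y=Y_0\pm O(1),\qquad E=\tfrac12Q\pm O(\kappa Q+\ell).
\end{equation}
For the last estimate, apply Lemma~\ref{lem:sum} at $s$ and at $m$; at $m$ the term $wF(\nu)$ is $O(1)$. For $f(\mu)=\mu-1$ the lemma gives
\[
\theta\sum_{u\le s}f(\mu_u)-\sum_{k\le w}f(\nu_k)=\frac12\sum_{k\le w}z_k^2+\frac12wz^2\pm O(\ell).
\]
For $f=g$, it bounds the same difference in absolute value by $O(\kappa Q+\ell)$.

\emph{Removing lower-order terms.} We have $2+\rho n\le4\kappa^2K$. So \eqref{eq:mu} gives $|z_k|\le4\kappa$ for $k\ge\kappa K$, and $w|z|\le\kappa K$. Also $|z_k|,|z|\le1$. Hence $Q,|X|,|Y|,|E|$ are all $O(\kappa K)$, and the denominators in \eqref{eq:expand} are $(1\pm O(\kappa))4W$ and $(1\pm O(\kappa))4W'$.

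By \eqref{eq:XYE} and $Q=O(\sqrt{\kappa KQ})$, the quantities $X+Y+E$ and $X-Y$ differ from $X_0+Y_0$ and $X_0-Y_0$ by $O(\sqrt{\kappa KQ}+\ell)$. Since $|X_0|+|Y_0|=O(\sqrt{KQ})$, we obtain
\begin{equation}\label{eq:quad}
2\Psi-8K\ge\frac Q2-\frac{(X_0+Y_0)^2}{4W}-\frac{(X_0-Y_0)^2}{4W'}-O(\sqrt\kappa\,Q+\ell).
\end{equation}

\emph{The quadratic form.} By Cauchy--Schwarz and $\frac32w\le K+\frac23w$,
\[
(X_0\pm Y_0)^2\le\big(K+\tfrac{13}6w\big)Q,\qquad X_0^2+Y_0^2\le\big(K+\tfrac23w\big)Q .
\]
The two squares in \eqref{eq:quad} sum to $2(X_0^2+Y_0^2)$, and $K+w\le3K-w$. So the two subtracted fractions total at most
\begin{align*}
&\frac{(K+\frac{13}6w)Q}4\Big(\frac1{K+w}-\frac1{3K-w}\Big)+\frac{(K+\frac23w)Q}{2(3K-w)}\\
&\qquad=\frac Q4\Big(\frac{K+\frac{13}6w}{K+w}+\frac{K-\frac56w}{3K-w}\Big)
\le\frac Q4\Big(\frac{19}{12}+\frac13\Big)=\frac{23}{48}Q .
\end{align*}
Thus $2\Psi-8K\ge(\frac1{48}-O(\sqrt\kappa))Q-O(\ell)$, and the coefficient of $Q$ is positive for small $\kappa$.
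\end{proof}

\begin{lemma}\label{lem:last}
Throughout block 4, $\hat C\ge4K-O(w+\ell)$. If $s\ge D$ or $n\le\ell$, then also $\Psi\ge4K-O(\ell/\kappa)$.
\end{lemma}
\begin{proof}
Write $f=f_4$ and $F(\mu)=\int_1^\mu f$. Since the four price functions sum to $4$,
\[
W=4K-w,\qquad r=\sum_{k\le w}f(\nu_k),\qquad\hat\tau=\nu(w+1),\qquad\hat C\ge4K-\theta\sum_{u\le s}f(\mu_u)-O(\ell).
\]
As $\theta s=\nu(w+1)$, the first claim follows. If $w+1\le3\ell/\kappa$, so does the second, because $\Psi\ge\min\{W,\hat C\}$.

Assume therefore that $w+1>3\ell/\kappa$. Either hypothesis now gives $w+1\ge3\rho n/\kappa$; for $s\ge D$ we use $w+1\ge\rho s$. By \eqref{eq:mu}, $\nu\in[1-\kappa,1+\kappa]$. On this interval, $f(\mu)=1/\mu$ and $F(\mu)=\ln\mu$.

We claim that $\mu f(\mu)-F(\mu)\le1+\ln f(\mu)$ on $[0,1+\kappa]$. Equality holds on $[1-\kappa,1+\kappa]$. For $\mu<1-\kappa$ we have $f'=-1$ and $\mu f(\mu)\le1$. There the right side minus the left side has derivative $\mu-1/f(\mu)\le0$, which proves the claim.

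Put $y=\sqrt{\nu r/w}$. Since $r/w\in[0.9,2.1]$, we have $|\ln y|\le\frac12$. Lemma~\ref{lem:sum}, the claim and Jensen's inequality give
\[
\theta\sum_{u\le s}f(\mu_u)\le w\Big(1+\ln\frac rw+\ln\nu\Big)+O(\ell)=w+2w\ln y+O(\ell).
\]
Both $4K-w$ and $4K-w-2w\ln y$ lie in $[2K,4K]$, and $\sqrt{\hat\tau r}\ge wy$. So \eqref{eq:amgm} yields
\[
\Psi\ge4K-w-w\ln y-\frac{w^2\ln^2y}{4K}+wy-O(\ell)
\ge4K+w\big(y-1-\ln y-\tfrac14\ln^2y\big)-O(\ell).
\]
The bracket is nonnegative, since $e^x\ge1+x+x^2/4$ for $x\ge-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Block 1 is covered by Lemma~\ref{lem:first}. Consider a later round among the first $T-D$, or any later round if $n\le\ell$. By Lemmas~\ref{lem:middle} and~\ref{lem:last}, the planned outcome leads to $\Psi\ge4K-O(\ell/\kappa)$.

The other outcome lowers $\Psi$ by at most $O(1)$. Indeed, losing an owned position lowers $W$ by one and raises $r$, and both $W$ and $\hat C$ are $\Theta(K)$. Winning another position with a bid $0<b\le2.1$ raises $W$ and lowers $\sqrt{\hat\tau r}$ by at most $b\sqrt{\hat\tau/r}$. In blocks 2 and 3 we have $r\ge0.9K$ and $\hat\tau\le3K$. In block 4 we have $w\ge3$, $r\ge0.9w$ and $\hat\tau\le1.1(w+1)$. So $\hat\tau/r=O(1)$ in all cases. By \eqref{eq:absorb}, both outcomes are $O(\ell/\kappa)$-safe, and the test passes for large $c$.

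Finally, after round $T-D$, Lemma~\ref{lem:last} and $\hat C\ge K/4$ give
\[
\frac{TB}C=\frac{16K^2}{\hat C}\le4K+16(4K-\hat C)\le4K+O(w_D+\ell).
\]
For large $c$, subtracting $L$ removes the term $O(\ell)$.
\end{proof}

\end{document}
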